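\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{lab}[prop]{}
\newtheorem{example}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\rey}{\rho}
\newcommand{\du}{{\scriptscriptstyle\vee}}
\newcommand{\sa}{semi-algebraic}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Sums of squares and compactness of reductive groups]
{Sums of squares and compactness of reductive groups:\\[3pt]
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Reynolds operator, sums of squares, real closed fields}
\subjclass[2020]{14P10, 14L30, 20G20}

\begin{abstract}
Let $G$ be a reductive group over a real closed field $R$, with $G(R)$
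Zariski dense in $G$. Cimpri\v c, Kuhlmann and Scheiderer proved that
the Reynolds operators of $G$ preserve sums of squares if and only if
$G(R)$ is \sa ally compact, and that they then preserve all invariant
convex sets. We give a short proof of the complete statement. In one
direction we minimize the ratio of a homothety. In the other we apply
the Reynolds operator to the matrix identity $g=(gx)\,x^{-1}$. The
proof uses no integration, no norm or inner product, no tori and no
quotient varieties.
\end{abstract}

\maketitle

\section*{Introduction}

Averaging is the basic device for exploiting symmetry in questions of
positivity. For a finite group it is plain that the average of a sum
of squares is a sum of squares. For a reductive group $G$ over a real
closed field $R$, the average is replaced by the Reynolds operator
$\rey$. This operator is defined by linear algebra, with no reference
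to the ordering of $R$, and it need not respect positivity.

Cimpri\v c, Kuhlmann and Scheiderer \cite{CKS} determined when it
does. If $G(R)$ is \sa ally compact, then for every affine $G$-variety
$V$ the operator $\rey$ sends each invariant convex subset of $R[V]$
into itself; in particular it preserves sums of squares. If $G(R)$ is
not \sa ally compact, some square in $R[G]$ has negative image under
$\rey$. This characterization is the central result of their paper,
and the present note gives a simpler proof of it, in the same
generality. We do not revisit the applications to moment problems.

Let us recall the known arguments. In the compact case, \cite{CKS}
reduces the assertion to the convex hull of one orbit, and takes the
shortest vector of this hull with respect to an invariant inner
product. The existence of that inner product is used without proof.
Over $\R$ it comes from Haar integration, and over other fields a
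further argument, such as a transfer from $\R$, is required.
Alternatively one can follow a familiar proof of Kakutani's fixed
point theorem \cite{Ka} and use the norm $\max_g|gv|$, after checking
that it is \sa, continuous and strictly convex.

The non-compact case is the harder part of \cite{CKS}. The proof there
starts from the structure theorem that $G$ contains a split torus $H$
of dimension one. It factors $\rey$ through the affine quotient
$H\backslash G$, proves a strict positivity lemma for homogeneous
varieties, and builds the required square from weight vectors of $H$
in $R[G]$. A related result for complex Hopf $*$-algebras is due to
Dijkhuizen and Koornwinder (\cite{DiK} Prop.~3.9). Following the
classical unitary trick, they obtain invariant inner products from a
Haar functional, which they assume to be strictly positive on non-zero
hermitian squares.

Our proof does without these constructions. Sect.~1 fixes the notation
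and states the theorem (Theorem \ref{main}). In Sect.~2 we treat the
compact case. We keep from \cite{CKS} the reduction to the convex hull
$K$ of an orbit and the use of Carath\'eodory's theorem, but we put no
metric on $K$. Instead, after centering $K$, we consider the least
$t\ge0$ for which $tK$ meets $K$, and see from complete reducibility
that $t=0$. The plan of choosing an extremal convex combination of
translates, and improving it by averaging again, goes back to von
Neumann \cite{vN}. In Sect.~3 the whole non-compact case is replaced
by one identity, which bounds the matrix entries of $G(R)$ directly.
Sect.~4 is not needed for the theorem. It derives the results of
\cite{CKS} on the images of quadratic modules under $\rey$ and on
squares of semi-invariants.

\section{Notation and preliminaries}

\begin{lab}\label{setup}
We adopt the standing hypotheses of \cite{CKS}. Thus $R$ is a real
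closed field, $G$ is a reductive linear algebraic group over $R$, not
necessarily connected, and $G(R)$ is Zariski dense in $G$. A
\emph{$G$-module} is a union of finite-dimensional algebraic
representations of $G$ over $R$. By density, the submodules of a
$G$-module $U$ are its $G(R)$-stable subspaces, and $U^G$ is the space
of vectors fixed by $G(R)$. A subset of $U$ is called \emph{invariant}
if it is stable under $G(R)$.

We use reductivity in its usual form in characteristic zero: every
submodule of a $G$-module has a complementary submodule. The
\emph{Reynolds operator} $\rey\colon U\to U^G$ is the projection along
the unique submodule complementary to $U^G$. It is compatible with
homomorphisms of $G$-modules, in particular with inclusions, and it
satisfies
$$\rey(gu)=\rey(u)\qquad(g\in G(R),\ u\in U).$$
See \cite{DK} Sect.~2.2 for this background.

If $V$ is an affine $G$-variety, we put $f^g(x)=f(gx)$ for $f\in R[V]$
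and $g\in G(R)$. Then $R[V]$ is a $G$-module under $gf=f^{g^{-1}}$,
and its Reynolds operator is written $\rey_V$. Letting $G$ act on
itself by left translation we get $\rey_G\colon R[G]\to R$. The set of
sums of squares in $R[V]$ is denoted $\Sigma R[V]^2$.
\end{lab}

\begin{lab}\label{compact}
A \sa\ subset of $R^d$ is \emph{\sa ally compact} if it is closed and
bounded. The only theorem of real algebraic geometry that we need says
that the image of such a set under a polynomial map is again \sa ally
compact (\cite{BCR} Prop.~2.2.7 and Thm.~2.5.8). For a non-empty
\sa ally compact set $X\subset R^d$ it has two consequences:
\begin{itemize}
\item[(a)]
Every polynomial attains a minimum on $X$, since its set of values is
a finite union of closed bounded intervals.
\item[(b)]
The convex hull $\conv(X)$, formed with coefficients in $R$, is
\sa ally compact. Indeed, by Carath\'eodory's theorem each of its
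points is a convex combination of $d+1$ points of $X$. So $\conv(X)$
is a polynomial image of the product of $X^{d+1}$ with a simplex.
\end{itemize}
Carath\'eodory's theorem holds over any ordered field: more than $d+1$
points satisfy an affine relation, and subtracting a suitable multiple
of this relation shortens a convex combination of them.
\end{lab}

\begin{lab}\label{embed}
We fix an embedding of $G$ as a closed subgroup of some $SL_n$. (A
closed subgroup of $GL_{n-1}$ is embedded by $g\mapsto\diag(g,\det
g^{-1})$.) Then $G(R)$ is an algebraic subset of $R^{n\times n}$. So
it is \sa ally compact if and only if the entries $g_{ij}$ of its
elements are bounded in $R$. By \ref{compact}, this property does not
depend on the embedding.
\end{lab}

The result to be proved combines Theorem 3.4, Corollary 3.6(a), Lemma
4.1 and Theorem 4.5 of \cite{CKS}:

\begin{thm}[Cimpri\v c--Kuhlmann--Scheiderer]\label{main}
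For $G$ as in \ref{setup}, the following conditions are equivalent:
\begin{itemize}
\item[(i)]
$G(R)$ is \sa ally compact;
\item[(ii)]
$\rey_V(C)=C\cap R[V]^G$ for every affine $G$-variety $V$ and every
invariant convex subset $C$ of $R[V]$;
\item[(iii)]
$\rey_V(\Sigma R[V]^2)=\Sigma R[V]^2\cap R[V]^G$ for every affine
$G$-variety $V$;
\item[(iv)]
$\rey_G(f^2)\ge0$ for every $f\in R[G]$.
\end{itemize}
\end{thm}

In (ii), the set $C$ is not required to be closed or \sa. Condition
(iii) is the case $C=\Sigma R[V]^2$ of (ii); this set is convex
because non-negative elements of $R$ are squares. If (iii) holds, the
constant $\rey_G(f^2)$ is a sum of squares in $R[G]$, and evaluation
at the identity gives (iv). The implications (i)~$\Rightarrow$~(ii)
and (iv)~$\Rightarrow$~(i) are proved in the next two sections.

\section{Reynolds operator and convex sets in the compact case}

We begin with a standard observation which does not involve
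compactness (compare \cite{SSS} Sect.~2).

\begin{lem}\label{affine}
Let $U$ be a finite-dimensional $G$-module and $v\in U$. Then
$\rey(v)$ is an affine combination of points of the orbit $G(R)\,v$.
\end{lem}

\begin{proof}
The affine hull of the orbit is $v+N$, where $N$ is the submodule
spanned by the differences $gv-hv$ with $g$, $h\in G(R)$. Let $N'$ be
a complementary submodule, and let $w$ be the point where $v+N$ meets
$N'$. Both sets are invariant and $w$ is their only common point, so
$w\in U^G$. As $\rey$ vanishes on $N$, we get $\rey(v)=\rey(w)=w$.
\end{proof}

Compactness turns the affine combination into a convex one. The
following statement is \cite{CKS} Prop.~3.5.

\begin{prop}\label{convex}
Let $G(R)$ be \sa ally compact, let $U$ be a finite-dimensional
$G$-module and $u\in U$. Then $\rey(u)\in\conv(G(R)\,u)$.
\end{prop}

\begin{proof}
Replacing $u$ by $u-\rey(u)$, we may assume $\rey(u)=0$. The set
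$K=\conv(G(R)\,u)$ is invariant, $\rey$ vanishes on it, and it is
\sa ally compact by \ref{compact}. Hence
$$P=\bigl\{(t,v)\in[0,1]\times K\colon tv\in K\bigr\}$$
is \sa ally compact as well, and it contains $(1,u)$. Choose $(t,v)\in
P$ with $t$ minimal.

By Lemma \ref{affine}, $0=\rey(v)$ is an affine combination of
translates of $v$. Separating the positive from the negative
coefficients, we obtain
$$(1+a)\,p=a\,q\quad\text{with }a\ge0\text{ and }
p,\,q\in\conv(G(R)\,v).$$
(If no coefficient is negative, take $a=0$ and $q=v$.) Since $K$ is
invariant and convex, $v\in K$ implies $q\in K$, and $tv\in K$ implies
$tp\in K$. But $tp=\frac{ta}{1+a}\,q$, so $\bigl(\frac{ta}{1+a},\,q
\bigr)\in P$. Minimality gives $t\le\frac{ta}{1+a}$, which means
$t=0$. Thus $0=tv\in K$.
\end{proof}

\begin{lab}
\emph{Proof of} (i) $\Rightarrow$ (ii) \emph{in Theorem \ref{main}.}
Any $f\in C$ lies in a finite-dimensional submodule of $R[V]$. By
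Proposition \ref{convex}, $\rey_V(f)$ is a convex combination of
translates of $f$, and so it belongs to $C\cap R[V]^G$. Conversely,
each element of $C\cap R[V]^G$ is its own image under $\rey_V$.
\qed
\end{lab}

\section{Reynolds operator and bounds for matrix entries}

Recall that $G\subset SL_n$. Let $x_{ij}$, $y_{ij}\in R[G]$ be the
functions which send a matrix $x\in G$ to the $(i,j)$-entries of $x$
and of $x^{-1}$, respectively. Define constants
$$c_{ij}=\sum_{k=1}^n\rey_G\bigl(x_{ik}^2+y_{kj}^2\bigr)\in R
\qquad(1\le i,j\le n).$$

\begin{prop}\label{identity}
For every $g\in G(R)$, all $i$, $j$ and either sign,
\begin{equation}\label{key}
\sum_{k=1}^n\rey_G\bigl((x_{ik}^g\pm y_{kj})^2\bigr)
\>=\>c_{ij}\pm2g_{ij}.
\end{equation}
\end{prop}

\begin{proof}
Expand the squares. Since $\rey_G\bigl((x_{ik}^g)^2\bigr)=\rey_G
(x_{ik}^2)$, the pure terms contribute $c_{ij}$. The identity
$(gx)\,x^{-1}=g$ says that $\sum_kx_{ik}^g\,y_{kj}$ is the constant
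function $g_{ij}$. So the mixed terms contribute $\pm2g_{ij}$.
\end{proof}

\begin{lab}
\emph{Proof of} (iv) $\Rightarrow$ (i) \emph{in Theorem \ref{main}.}
By (iv), the left hand side of \eqref{key} is non-negative. Hence
$|g_{ij}|\le\frac12c_{ij}$ for all $g\in G(R)$, and $G(R)$ is \sa ally
compact by \ref{embed}. This completes the proof of the theorem.
\qed
\end{lab}

\begin{rem}
The argument exhibits a square with negative image. If $G(R)$ is not
\sa ally compact, take any $g$, $i$, $j$ with $2|g_{ij}|>c_{ij}$. Then
one of the $2n$ functions $f=x_{ik}^g\pm y_{kj}$ has $\rey_G(f^2)<0$.
Since $x_{ik}^g=\sum_lg_{il}\,x_{lk}$, it follows that (iv) need only
be tested on the linear span of the $2n^2$ functions $x_{ij}$,
$y_{ij}$.
\end{rem}

\begin{example}
Let $G=SL_2$, with coordinates $x=\bigl(\begin{smallmatrix}a&b\\c&d
\end{smallmatrix}\bigr)$. Left translation by $\diag(2,\frac12)$
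multiplies each of $a^2$, $b^2$, $c^2$, $d^2$ by $4$ or by $\frac14$.
So $\rey_G$ vanishes on these four squares, and $c_{11}=0$. For $g=1$
and $i=j=1$, formula \eqref{key} with the minus sign becomes
$$\rey_G\bigl((a-d)^2\bigr)+\rey_G\bigl((b+c)^2\bigr)=-2.$$
\end{example}

\section{Two consequences}

In this section $G(R)$ is \sa ally compact, $V$ is an affine
$G$-variety and $\rey=\rey_V$. A \emph{quadratic module} in $R[V]$ is
an additively closed subset which contains $1$ and is stable under
multiplication by squares. We first record the remaining parts of
\cite{CKS} Cor.~3.6.

\begin{cor}
Let $M$ be a quadratic module in $R[V]$. Then $\rey(M)$ contains $1$,
is additively closed, and is stable under multiplication by invariant
sums of squares. If $M$ is invariant, then $\rey(M)=M\cap R[V]^G$.
\end{cor}

\begin{proof}
The first two properties are clear. If $s$ is an invariant sum of
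squares, multiplication by $s$ is an endomorphism of the $G$-module
$R[V]$, so $s\,\rey(M)=\rey(sM)\subset\rey(M)$. The last assertion is
a case of Theorem \ref{main}(ii), since $M$ is convex.
\end{proof}

An element of $R[V]$ is \emph{semi-invariant} if the submodule it
generates is a direct sum of copies of one irreducible module. The
next result is \cite{CKS} Thm.~2.16. For linear actions of finite
groups it is due to Gatermann and Parrilo \cite{GP}. As in these
papers, the point is that distinct isotypical components are
orthogonal. We apply this directly in $R[V]$, so that Gram forms and a
linear embedding of $V$ are not needed.

\begin{cor}
Every invariant sum of squares in $R[V]$ is a sum of squares of
semi-invariant elements.
\end{cor}

\begin{proof}
The positive definite symmetric bilinear forms on a finite-dimensional
$G$-module make up a non-empty invariant convex set. By Proposition
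\ref{convex} one of them is invariant, so the module is isomorphic to
its dual.

Let $f=\sum_if_i^2$ be invariant, and let $U\subset R[V]$ be a
finite-dimensional submodule containing all $f_i$. Decompose it into
isotypical components, $U=\bigoplus_\omega U_\omega$, and write $f_i=
\sum_\omega f_{i\omega}$ accordingly. For any linear form $\ell$ on
$R[V]^G$, the invariant pairing $(a,b)\mapsto\ell(\rey(ab))$ defines a
homomorphism of $G$-modules $U_\omega\to U_{\omega'}^\du\cong
U_{\omega'}$, which is zero if $\omega\ne\omega'$. Therefore $\rey
(U_\omega U_{\omega'})=0$ for $\omega\ne\omega'$, and
$$f=\rey(f)=\sum_{i,\omega}\rey(f_{i\omega}^2).$$
By Proposition \ref{convex}, each summand is a convex combination of
squares $(f_{i\omega}^g)^2$ with $g\in G(R)$. So it is a sum of
squares of elements of $U_\omega$, and these are semi-invariant.
\end{proof}

\end{document}
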